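\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{Erd\H{o}s--P\'osa}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title[Packing and covering induced subdivisions]{Tight bounds and a finiteness theorem for packing and covering induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Raymond asked for which graphs $H$ the subdivisions of $H$ have the induced \ep{} property, and with which bounding function. Apart from forests and the triangle, the property was known for $C_4$, the $1$-pan and the $2$-pan, with bound $\Oh(k^2\log k)$, and for the diamond, with a polynomial bound of large degree.

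We prove the optimal bound $\Oh(k\log k)$ in all four cases, and for the disjoint union of a triangle and a vertex. In particular, every graph has $k$ vertex-disjoint holes or can be made chordal by deleting $\Oh(k\log k)$ vertices. This gives an $\Oh(\log \mathsf{OPT})$-approximation for \textsc{Chordal Vertex Deletion}. We also show that the property fails for every $H$ that has a cycle and more than $46$ vertices, which reduces the classification to finitely many graphs.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. We study an induced variant of the following duality between packing and covering.

\begin{theorem}[Erd\H{o}s and P\'osa \cite{EP}]\label{t:ep}
Every graph has $k$ vertex-disjoint cycles or a set of $\Oh(k\log k)$ vertices meeting all cycles.
\end{theorem}

For graphs $H$ and $G$, let $\nu_H(G)$ be the maximum number of vertex-disjoint induced subgraphs of $G$ that are subdivisions of $H$. Let $\tau_H(G)$ be the minimum size of a \emph{hitting set}, that is, a vertex set meeting all such subgraphs. We say that $H$-subdivisions have the \emph{induced \ep{} property} with \emph{bounding function} $f$ if $\nu_H(G)<k$ implies $\tau_H(G)\le f(k)$ for all $G$ and $k$.

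The induced subdivisions of $C_4$ are the \emph{holes}, the induced cycles of length at least $4$. They were the first case to be settled after cycles.

\begin{theorem}[Kim and Kwon \cite{KK}]\label{t:kk}
Every graph has $k$ vertex-disjoint holes or a set of $\Oh(k^2\log k)$ vertices meeting all holes.
\end{theorem}

Kwon and Raymond \cite{KR} then considered general $H$. They decided all forests and all complete bipartite graphs, and gave several necessary conditions for the property. Their main positive result concerns three graphs. The \emph{$p$-pan} is a triangle with a pendant path of $p$ edges, and the \emph{diamond} is $K_4$ minus an edge.

\begin{theorem}[Kwon and Raymond \cite{KR}]\label{t:kr}
If $H$ is the $1$-pan, the $2$-pan or the diamond, then $H$-subdivisions have the induced \ep{} property with a polynomial bounding function.
\end{theorem}

Their bound is $\Oh(k^2\log k)$ for the pans and has very large degree for the diamond. They asked for the correct order of magnitude in Theorems \ref{t:kk} and \ref{t:kr}, and for a characterization of the graphs $H$ with the property.

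The same name is now also used for a different property, in which the packed subgraphs are pairwise non-adjacent and one deletes closed neighborhoods \cite{AGHK,CMPRR}. In that setting Czy\.zewska et al.\ \cite{CMPRR} obtained the bound $\Oh(k\log k)$ for long holes and long thetas. As neighborhoods can be arbitrarily large, this does not bound $\tau_H$.

\subsection*{Our results}
We answer the first question completely. Let $K_3+K_1$ denote the disjoint union of a triangle and a vertex. This graph is not covered by \cite{KR}.

\begin{theorem}\label{t:main}
Let $H$ be $C_4$, the diamond, the $1$-pan, the $2$-pan or $K_3+K_1$. Then $H$-subdivisions have the induced \ep{} property with a bounding function $\Oh(k\log k)$.
\end{theorem}

This is optimal, since a subcubic graph with a cycle has no bounding function $o(k\log k)$ \cite[Theorem 7.1]{KR}. For holes our proof is algorithmic.

\begin{theorem}\label{t:holes}
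There is a polynomial-time algorithm that, given a graph $G$, outputs an integer $m$, a family of $m$ vertex-disjoint holes, and a set $X$ of $\Oh(m\log (m+1))$ vertices such that $G-X$ is chordal.
\end{theorem}

Since $m\le\nu_{C_4}(G)\le\tau_{C_4}(G)\le|X|$, we obtain the following.

\begin{corollary}
\textsc{Chordal Vertex Deletion} and the problem of packing vertex-disjoint holes have polynomial-time $\Oh(\log\mathsf{OPT})$-approximation algorithms.
\end{corollary}

To our knowledge, the best earlier ratios for the deletion problem were $\Oh(\mathsf{OPT}\log\mathsf{OPT})$ \cite{KK} and $\Oh(\log^2|G|)$ \cite{ALMSZ}. The latter also allows weights.

On the second question, the conditions in \cite{KR} leave infinitely many graphs undecided, for instance the triangles with any number of pendant edges at one vertex. We reduce this to finitely many.

\begin{theorem}\label{t:finite}
If $H$ has a cycle and $H$-subdivisions have the induced \ep{} property, then $H$ has maximum degree at most $20$ and at most $46$ vertices.
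\end{theorem}

We do not decide all the remaining graphs; see Section \ref{s:concl}.

\subsection*{Our techniques}
Theorem \ref{t:finite} combines two constructions. The first is a variant of the hypergraph construction of \cite{KK,KR}, and forces a subdivision of $H$ to be close to a join of two graphs. The second attaches gadgets to a grid in a crossing pattern and puts edges between different gadgets, as in \cite{KR}. We add these edges only between small sets, so that the vertices of large degree remain under control.

The proofs of Theorems \ref{t:kk} and \ref{t:kr} pay at least $k\log k$ vertices for each of up to $k$ subdivisions. For holes and the diamond, we instead simplify the graph without changing $\tau_H$ until it has a subdivision of logarithmic size. This scheme is classical for cycles and is used for minors in \cite{CHJR}. The difficulty for holes is that the neighborhood of a vertex may contain holes, so that even small balls are not chordal. We therefore measure growth along induced paths and use a potential function. The pans are reduced to graphs of large girth.

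\subsection*{Organization of the paper}
Section \ref{s:prelim} contains definitions and the results we quote. Theorem \ref{t:finite} is proved in Sections \ref{s:join} and \ref{s:grid}. The cases of Theorem \ref{t:main} are treated in Sections \ref{s:pans}, \ref{s:diamond} and \ref{s:holes}, which are independent of each other.

\section{Preliminaries}\label{s:prelim}

\subsection*{Basics}
We write $|G|$ for the number of vertices of $G$, and we often identify an induced subgraph with its vertex set. For a set $Y$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$, and let $N[Y]=N(Y)\cup Y$. A vertex \emph{dominates} $Y$ if it is adjacent to all vertices of $Y$. We call $Y$ a \emph{module} if every vertex of $N(Y)$ dominates $Y$. A graph is \emph{chordal} if it has no hole. An \emph{induced minor} is obtained by deleting vertices and contracting edges. We omit the subscript of $\nu_H$ and $\tau_H$ when $H$ is clear, and we assume $k\ge2$.

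\subsection*{General tools}
Recall that if $H$ is subcubic, then every graph with an $H$-minor has a subdivision of $H$ as a subgraph.

\begin{theorem}[{\cite[Theorem 1.5]{KR}}]\label{t:krneg}
If $H$ is not planar, or has a cycle and three isolated vertices, then $H$-subdivisions do not have the induced \ep{} property.
\end{theorem}

\begin{theorem}[Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR}]\label{t:minors}
For each planar graph $H$, every graph has $k$ vertex-disjoint subgraphs with an $H$-minor, or a set of $\Oh(k\log k)$ vertices whose deletion leaves no $H$-minor.
\end{theorem}

\begin{theorem}[Diestel and Rempel \cite{DR}]\label{t:girth}
There is a function $g(r)=\Oh(\log r)$ such that every graph of minimum degree at least $3$ and girth at least $g(r)$ has a $K_r$-minor.
\end{theorem}

\section{Negative results using joins}\label{s:join}

\begin{lemma}\label{l:join}
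Suppose that $H$ has a cycle and that $H$-subdivisions have the induced \ep{} property. Then some subdivision $F$ of $H$ has a vertex partition $(A,F_1,F_2)$ such that
\begin{enumerate}[(i)]
\item $F_1$ and $F_2$ are non-empty and all edges between them are present;
\item $A$ is independent, and every vertex of $F_1\cup F_2$ has at most one neighbor in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$ be obtained by subdividing an edge on a cycle of $H$ many times. Mark $n$ of the new vertices, pairwise at distance at least $3$. Take a set $A_n$ of $2n-1$ vertices. For each $n$-element subset $I$ of $A_n$, take a copy $H_I$ of $H'$ whose marked vertices are those of $I$ and whose other vertices are new. Call the new vertices \emph{private}. Form $G_n$ by adding all edges between private vertices of different copies.

Each $H_I$ is induced in $G_n$, and any set of fewer than $n$ vertices misses some $H_I$. Hence $\tau(G_n)\ge n$.

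An induced subdivision of $H$ inside $V(H_I)\cup A_n$ must contain $I$, because deleting a vertex of $I$ from this graph makes its cyclomatic number smaller than that of $H$. Any two of the sets $I$ intersect, and $\nu(G_n)\ge2$ for large $n$. So some induced subdivision $F$ has private vertices in at least two copies. Let $A=V(F)\cap A_n$, let $F_1$ be the set of private vertices of $F$ in one of these copies, and let $F_2$ be the rest.
\end{proof}

\section{Negative results using the grid}\label{s:grid}

\begin{lemma}\label{l:grid}
Let $H$ be a planar graph with maximum degree $\Delta$, and let $B$ be its set of vertices of degree $\Delta$. Suppose that some $v\in B$ lies on a cycle. Suppose also that there is an integer $s$ with $3|B|\le s\le\Delta-4$ such that no vertex has degree $s$, $s+1$ or $s+2$. Then $H$-subdivisions do not have the induced \ep{} property.
\end{lemma}

\begin{proof}
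Let $H'$ be obtained by subdividing every edge three times. Choose an edge $vw$ on a cycle of $H$, let $vxx'yw$ be the corresponding path, and let $H^-=H'-x'$. Choose $X\subseteq N_{H'}(B)$ of size $s$, containing $x$ and at least three neighbors of each vertex of $B$. The set $X$ is independent.

For $n\ge2$, take the $n\times n$ grid. Let $\alpha_i$ be the top vertex of column $i$ and $\beta_i$ the bottom vertex of column $n+1-i$. Add copies $H_1,\dots,H_n$ of $H^-$, using the subscript $i$ for vertices and sets in $H_i$. Add the edges $x_i\alpha_i$ and $y_i\beta_i$, and all edges between $X_i$ and $X_j$ for $i\ne j$. Call the result $G_n$.

A set of fewer than $n/2$ vertices misses some row. For some $i$, it also misses $H_i$ and the columns $i$ and $n+1-i$. It then misses an induced path of the grid from $\alpha_i$ to $\beta_i$, which forms an induced subdivision of $H$ with $H_i$. Hence $\tau(G_n)\ge n/2$.

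We show that every induced subdivision $F$ of $H$ contains a path of the grid from $\alpha_i$ to $\beta_i$ for some $i$. Any two such paths meet, so this gives $\nu(G_n)=1$ and completes the proof.

Let $u\in X_j\cap V(F)$. The neighbors of $u$ in $F$ that lie in other sets $X_i$ induce a complete multipartite graph with parts of size at most $s$. As $F$ is planar, this graph has no $K_{2,3}$ subgraph, so it has at most $s+1$ vertices. Thus $u$ has degree at most $s+3<\Delta$ in $F$. Grid vertices have degree at most $4<\Delta$. Therefore the $|B|$ vertices of degree $\Delta$ in $F$ lie in the sets $B_i$, and all their neighbors belong to $F$. Two of them in different copies would give a $K_{3,3}$. So they are exactly the vertices of one set $B_i$, and $X_i\subseteq V(F)$.

Now $F$ has at most one vertex in $\bigcup_{j\ne i}X_j$, since two such vertices, $v_i$, and three neighbors of $v_i$ in $X_i$ would give a $K_{3,3}$. A single such vertex would have degree $s$, $s+1$ or $s+2$ in $F$, which is impossible. So there is none. In particular, at most one edge of $F$ leaves each $H_j$ with $j\ne i$.

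Suppose that $F$ contains no path of the grid from $\alpha_i$ to $\beta_i$. Then every cycle of $F$ that meets $H_i$ lies in $H_i$. Count the pairs $(u,e)$ where $u$ has degree $\Delta$ and $e$ is an edge at $u$ that lies on a cycle. This number is invariant under subdivision, so it is the same in $F$ and $H'$. But each pair counted in $F$ corresponds to a pair counted in $H'$, and $(v,vx)$ is counted only in $H'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
By Theorem \ref{t:krneg}, $H$ is planar and has at most two isolated vertices. Let $\Delta$ be its maximum degree. Take $F$ from Lemma \ref{l:join}, with $|F_1|\le|F_2|$. Then $|F_1|\le2$ by planarity, and $|F_2|\le\Delta$.

Suppose that $\Delta\ge21$, and call a vertex of $F$ \emph{heavy} if its degree is at least $\Delta-7$. If $|F_1|=2$, a heavy vertex outside $F_1$ would have three neighbors in $F_2$, giving a $K_{3,3}$. If $|F_1|=1$, a heavy vertex outside $F_1$ has at least $\Delta-9$ neighbors in $F_2$. Two such vertices would have at least $\Delta-18\ge3$ common neighbors there, again giving a $K_{3,3}$. So there are at most two heavy vertices. One of them has degree $\Delta$, so the degree condition of Lemma \ref{l:grid} holds with $s=\Delta-4$ or $s=\Delta-7$.

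Let $v$ have degree $\Delta$. If $F_1\neq\{v\}$, then $v$ has two neighbors in $F_2$ and lies on a $4$-cycle. If $F_1=\{v\}$, then any cycle of $F$ that avoids $v$ contains two vertices of $F_2$, so again $v$ lies on a cycle. Lemma \ref{l:grid} now gives a contradiction.

Hence $\Delta\le20$ and $|F_1\cup F_2|\le22$. The set $A$ has at most $22$ non-isolated vertices, so $|H|\le|F|\le46$.
\end{proof}

\section{A tight bound for the pans and for $K_3+K_1$}\label{s:pans}

In this section a subdivision is \emph{small} if it has at most $50$ vertices, and a hole is \emph{long} if it has at least $49$ vertices. For a long hole $C$, let $D(C)$ be the set of vertices that dominate $C$, and let $M(C)$ be the component of $G-D(C)$ containing $C$.

\begin{lemma}\label{l:girth7}
Let $p\in\{1,2\}$. If a connected graph of girth at least $7$ has a subdivision of the $p$-pan as a subgraph, then it has an induced one.
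\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle. Each vertex of $N(C)$ has exactly one neighbor on $C$, and $N(C)$ is independent. Otherwise there would be a cycle of length at most $|C|/2+3<|C|$. A vertex at distance $p$ from $C$ therefore gives an induced subdivision. If there is no such vertex, then the graph is $C$ when $p=1$, and is $C$ with pendant vertices when $p=2$. This contradicts the assumption.
\end{proof}

The first part of the next lemma follows the analysis of a minimum $2$-pan in \cite[Section 8]{KR}.

\begin{lemma}\label{l:modules}
Suppose that $G$ has no small induced subdivision of the $2$-pan, and let $C$ and $C'$ be long holes.
\begin{enumerate}[(i)]
\item For every set $W$ of at most six vertices outside $D(C)$, some edge of $C$ has both ends outside $N[W]$.
\item $M(C)$ is a module and has girth at least $7$.
\item $M(C)$ and $M(C')$ are equal or disjoint.
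\end{enumerate}
\end{lemma}

\begin{proof}
We first show the following.
\begin{itemize}
\item[$(\dagger)$] If $K$ is an induced cycle of length at most $41$, then every component of $G-N[K]$ is a module.
\end{itemize}
Otherwise there is an induced path $w_1w_2w_3$ with $w_1\in N(K)$ and $w_2,w_3\notin N[K]$. If $w_1$ has one neighbor on $K$, then $K$, $w_1$ and $w_2$ form a small induced subdivision of the $2$-pan. If it has several, then $w_2$ and $w_3$ form one with an induced cycle through $w_1$ in $K\cup\{w_1\}$.

(i) Let $v\notin V(C)$ have two neighbors among $40$ consecutive vertices of $C$. Then $v$ forms an induced cycle $K$ with a subpath $I$ of $C$ on at most $40$ vertices. The path $R=C-N[I]$ has at least seven vertices. By $(\dagger)$, $v$ has a neighbor in $R$. If it also had a non-neighbor in $R$, then $K$ and two consecutive vertices of $R$ would form a small induced subdivision of the $2$-pan. So $v$ dominates $R$. Repeating the argument with $I$ a middle edge of $R$ shows that $v\in D(C)$.

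Consequently $N[W]$ contains at most $18$ of any $40$ consecutive vertices of $C$, and (i) follows.

(ii) Suppose that some $d\in D(C)$ does not dominate $M(C)$. Then $M(C)$ has an edge $ww'$ with $d$ adjacent to $w$ and not to $w'$. These three vertices and an edge of $C$ outside $N[\{w,w'\}]$ induce a $2$-pan. So $M(C)$ is a module.

Suppose that $M(C)$ has an induced cycle $K$ of length at most $6$. By (i) and $(\dagger)$, some component $Z$ of $G-N[K]$ is a module containing an edge of $C$. A module containing an edge of a long hole contains the whole hole. Hence $N(Z)\subseteq D(C)$, and so $M(C)\subseteq Z$, a contradiction.

(iii) Suppose that $M=M(C)$ and $M'=M(C')$ intersect and that $M\not\subseteq M'$. As $M$ is connected and $M'$ is a module, some vertex of $M\setminus M'$ dominates $M'$. If $M'\subseteq M$, this gives a triangle in $M$. Otherwise every vertex of $M'\setminus M$ has a neighbor in $M$, and thus dominates $M\cap M'$. Then $M'$ has a spanning complete bipartite subgraph. This is impossible in a graph of girth at least $7$ that has a cycle.
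\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for the pans and $K_3+K_1$]
Let $\nu_H(G)<k$. By deleting at most $50k$ vertices, we may assume that $G$ has no small induced subdivision of $H$. Every subdivision of the $2$-pan contains an induced subdivision of $H$, so Lemma \ref{l:modules} applies.

Let $H$ be the $p$-pan. It suffices to hit the induced subdivisions whose pendant path has exactly $p$ edges. The cycle $C$ of such a subdivision is long, and the subdivision lies in $M(C)$. Let $G^*$ be the disjoint union of the distinct graphs $M(C)$. By Lemma \ref{l:girth7}, $k$ disjoint subgraphs of $G^*$ with an $H$-minor would give $k$ disjoint induced subdivisions in $G$. So Theorem \ref{t:minors}, applied to $G^*$, gives the required hitting set.

Let $H=K_3+K_1$. The cycle $C$ of any induced subdivision is long, and the subdivision lies in $G_C=G-D(C)$. By Lemma \ref{l:modules}(i) and the absence of small subdivisions, $G_C$ has girth at least $7$. For the same reason every $d\in D(C)$ dominates $G_C$: a non-neighbor $w$ of $d$, the vertex $d$, and an edge of $C$ outside $N[w]$ would induce $H$. Thus $V(G_C)$ is the vertex set of a component of the complement of $G$. These graphs $G_C$ are therefore pairwise equal or disjoint, and there are fewer than $k$ of them.

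The union of two disjoint induced cycles of $G_C$ contains an induced subdivision of $H$. This is clear if no edge joins them, and otherwise it follows from Lemma \ref{l:girth7} with $p=2$. So the disjoint union of the graphs $G_C$ has fewer than $3k$ disjoint cycles, and Theorem \ref{t:ep} gives the hitting set.
\end{proof}

\section{A tight bound for the diamond}\label{s:diamond}

Call a graph \emph{good} if each of its blocks is a clique or a cycle. Call a vertex set \emph{bad} if it induces a graph that is not good. Good graphs are closed under induced minors. We include a proof of the following folklore fact.

\begin{lemma}\label{l:good}
A graph is good if and only if it has no induced subdivision of the diamond.
\end{lemma}

\begin{proof}
A subdivision of the diamond is not good. Conversely, let $G$ be $2$-connected and neither a clique nor a cycle. Let $K$ be a maximal clique of size at least $3$ if there is one, and a shortest cycle otherwise. Let $Q$ be a shortest path with distinct ends in $K$ and with non-empty interior disjoint from $K$.

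If $Q$ has one internal vertex, we find an induced diamond in the first case. In the second case $K$ is a $4$-cycle and we find an induced $K_{2,3}$. If $Q$ has several internal vertices, then by minimality they are incident with no edges of $G[K\cup V(Q)]$ other than those of $Q$. So $Q$ forms an induced subdivision with a third vertex of the clique, or with the cycle.
\end{proof}

In particular, $\nu$ does not increase when we pass to an induced minor. Call $G$ \emph{critical} if it is non-empty and $\tau(G')<\tau(G)$ for every proper induced minor $G'$. The next reduction is in the spirit of those used for diamond minors in \cite{FJP}.

\begin{lemma}\label{l:chain}
Let $N(Y)=\{a,b\}$. Suppose that $J=G[Y\cup\{a,b\}]$ is good and consists of three blocks in a chain, with $a$ only in the first block and $b$ only in the last. Then $G$ is not critical.
\end{lemma}

\begin{proof}
Contract one of the three blocks to a vertex. Choose it so that the resulting graph $J'$ is a path only if $J$ is. Let $G'$ be the graph obtained from $G$, and let $X$ be a hitting set of $G'$. If $X$ has vertices in $J'-\{a,b\}$, replace them by $a$. We show that $G-X$ is good, so that $\tau(G)\le\tau(G')$.

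The graph $G-Y-X$ is good. If it has no path from $a$ to $b$, then every block of $G-X$ lies in $J$ or in $G-Y-X$, and we are done. Otherwise $X$ avoids $J'$ and was not modified, and $J'$ lies in one block of $G'-X$. As $a$ and $b$ are non-adjacent, this block is a cycle. So $J'$ and $J$ are paths, and $G-X$ is obtained from $G'-X$ by subdividing an edge of that cycle.
\end{proof}

\begin{proposition}\label{p:diamond}
A critical graph $G$ with $\nu(G)<k$ has a bad set of size $\Oh(\log k)$.
\end{proposition}

\begin{proof}
Let $\ell=18\,g(4k)$, where $g\ge3$ is the function of Theorem \ref{t:girth}. Suppose that no bad set has at most $2\ell$ vertices.

A \emph{cell} is an inclusion-maximal set among the cliques and the holes of length at most $\ell$. Every cycle of length at most $\ell$ lies in a cell. Two cells share at most one vertex, as otherwise their union contains a bad set of size at most $2\ell$. Hence every edge lies in exactly one cell.

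A \emph{joint} is a vertex that lies in at least two cells. By criticality every vertex lies in an induced subdivision of the diamond, so every cell has at least two joints. In each cell choose a path that contains all its joints and has joints as ends. If the cell is a clique, use only joints. Let $\Gamma$ be the union of these paths. It has minimum degree at least $2$. No cycle of $\Gamma$ lies in a cell, so $\Gamma$ has girth greater than $\ell$.

We claim that $\Gamma$ has no path on $18$ vertices that all have degree $2$ in $\Gamma$. Suppose it has one. If three consecutive vertices of this path are not joints, then they have degree $2$ in $G$ and lie on a hole of length at least $5$. Lemma \ref{l:chain} then applies with $Y$ the first two of them.

Otherwise the path has six successive joints $w_0,\dots,w_5$. Each lies in exactly two cells and is an end of both chosen paths. So for $1\le i\le5$ there is a cell $L_i$ whose only joints are $w_{i-1}$ and $w_i$. Now Lemma \ref{l:chain} applies with $J=G[L_2\cup L_3\cup L_4]$, $a=w_1$ and $b=w_4$. This proves the claim.

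Suppressing the vertices of degree $2$ in $\Gamma$ thus gives a graph of minimum degree at least $3$ and girth at least $g(4k)$. So $\Gamma$ has a $K_{4k}$-minor, and hence $k$ disjoint subgraphs that are subdivisions of the diamond. None of them lies in a clique of $G$, so their vertex sets are bad. This contradicts $\nu(G)<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for the diamond]
Let $c\log k$ be the bound in Proposition \ref{p:diamond}. We prove by induction on $|G|$ that $\nu(G)<k$ implies $\tau(G)\le c\,\nu(G)\log k$. If a non-empty $G$ is not critical, apply induction to a proper induced minor $G'$ with $\tau(G')\ge\tau(G)$. If it is critical, delete a bad set of size at most $c\log k$. This decreases $\nu$, and we apply induction to what remains.
\end{proof}

\section{A tight bound for holes}\label{s:holes}

We now prove Theorem \ref{t:holes}, which includes the last case of Theorem \ref{t:main}. Chordal graphs are closed under induced minors, so neither $\nu$ nor $\tau$ increases when we pass to an induced minor.

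\begin{lemma}\label{l:basic}
Let $G$ have no hole of length at most $L$.
\begin{enumerate}[(i)]
\item If $Y$ is a connected set of at most $L-3$ vertices that avoids $N[v]$, then $N(v)\cap N(Y)$ is a clique.
\item A walk with at most $L$ terms, in which any three consecutive terms form an induced path, is an induced path.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), two non-adjacent vertices of $N(v)\cap N(Y)$ form a hole with $v$ and a shortest path between them through $Y$. For (ii), suppose that the walk $w_0w_1\cdots$ is not an induced path. Choose $i,j$ with $j-i\ge2$ minimum such that $w_i$ and $w_j$ are equal or adjacent. Then $w_i\cdots w_j$ is a hole.
\end{proof}

An \emph{arc} is an ordered pair $e=(v,b)$ of adjacent vertices, and $v$ is its \emph{tail}. It is \emph{live} if the edge $vb$ lies on a hole. An \emph{$e$-path} is a path that starts at $b$ and whose other vertices lie outside $N[v]$. Let $d_e(u)$ be the minimum length of an $e$-path ending at $u$, or $\infty$ if there is none, and let
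\[S_j(e)=\{u: 1\le d_e(u)\le j\}.\]
A shortest $e$-path, preceded by $v$, is an induced path.

\subsection{Contracting an edge}
Let $r$ and $z$ be distinct non-adjacent vertices, let $M$ be a component of $G-N[\{r,z\}]$, and let $20\le\rho\le|G|$ be an integer. Set $J=G[N[M]\cup\{r,z\}]$. An arc $e$ with tail in $M$ \emph{leads to} $u\in\{r,z\}$ if $J$ has an $e$-path of length at most $\rho$ ending at $u$. We call $(r,z,M,\rho)$ a \emph{corridor} if
\begin{enumerate}[(C1)]
\item $J$ has no hole of length at most $3\rho$;
\item some $x\in M$ is at distance at least $4$ from $z$ in $G-N[r]$;
\item every live arc with tail in $M$ leads to $r$ or to $z$.
\end{enumerate}

\begin{lemma}\label{l:contract}
Suppose that every vertex of $G$ lies on a hole. Given a corridor, one can find in polynomial time an edge $xy$ with the following property: every hitting set of $G/xy$ can be turned in polynomial time into a hitting set of $G$ of the same size.
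\end{lemma}

\begin{proof}
In Steps 1--3, Lemma \ref{l:basic} is applied in $J$ with $L=3\rho$.

\smallskip\noindent\emph{Step 1: orienting the holes.}
Let $a$ and $b$ be the neighbors of $v\in M$ on a hole. By Lemma \ref{l:basic}(i), the arcs $(v,a)$ and $(v,b)$ do not lead to the same vertex. By (C3), one of them leads only to $z$ and the other only to $r$. We call the former \emph{forward} and the latter \emph{backward}. These words refer only to live arcs with tail in $M$.

If both ends of a live arc $(v,b)$ lie in $M$, then $(v,b)$ and $(b,v)$ do not lead to the same vertex $u$. Otherwise two shortest witnessing paths would combine into a walk from $u$ to $u$ contradicting Lemma \ref{l:basic}(ii). So when we follow a hole inside $M$, the arcs we traverse are all forward or all backward.

No hole $Z$ is contained in $M$. Suppose otherwise, and let $D$ be the set of vertices of $J$ that dominate $Z$. A path witnessing that an arc of $Z$ is forward avoids $D$. So a shortest path $Q$ from $Z$ to $z$ in $J-D$ has length at most $\rho$. Its second vertex $w$ does not dominate $Z$. Hence $Z$ has a backward arc $(v,b)$ with $w$ adjacent to $b$ and not to $v$. Replacing the first vertex of $Q$ by $b$ gives a $(v,b)$-path to $z$, a contradiction.

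\smallskip\noindent\emph{Step 2: entrances and exits.}
Let $Z$ be a hole through $v\in M$. Follow $Z$ backward from $v$ up to the first vertex $h\notin M$. The last arc does not lead to $z$, so $h\in N(r)\setminus N(z)$. We call $h$ the \emph{entrance} of $Z$ at $v$, and the path from $v$ to $h$ the \emph{rear} of $Z$ at $v$. Following $Z$ forward, we reach in the same way an \emph{exit} in $N(z)\setminus N(r)$. We need two facts.
\begin{enumerate}[(A)]
\item Any two entrances are equal or adjacent.
\item If $v\in M$ is not adjacent to an exit $g$, then the rear at $v$ of any hole avoids $N[g]$.
\end{enumerate}
For (A), note that every vertex of $M$ is the tail of a forward arc. A witnessing path avoids $N[r]$, since the arc does not lead to $r$. So any two vertices of $M$ lie in a connected subset of $J-N[r]$ of size at most $2\rho+3$, and Lemma \ref{l:basic}(i) applies at $r$.

For (B), the rear lies in $M\cup N(r)$, so it does not contain $g$. If $(w,w')$ were its first arc with $w'$ adjacent to $g$, then the path $w'gz$ would show that this backward arc leads to $z$.

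\smallskip\noindent\emph{Step 3: choosing the edge.}
Take $x$ as in (C2), and let $\Phi$ be the set of all $y$ such that $(x,y)$ is forward. This set is non-empty, avoids $N[r]$, and is a clique by Lemma \ref{l:basic}(i). By (C2), $\Phi\subseteq M$ and no vertex of $\Phi\cup\{x\}$ is adjacent to an exit.

For $y\in\Phi$, let $A(y)$ be the set of all $a$ such that $(y,a)$ is backward. For $y,y'\in\Phi$, write $y\to y'$ if $A(y)\not\subseteq N[y']$. This relation is irreflexive, and we claim that it is transitive.

Let $a\in A(y)\setminus N[y']$ and $a'\in A(y')\setminus N[y'']$. Let $Q$ be a shortest $(y,a)$-path to $r$ in $J$, and $Q'$ a shortest $(y',a')$-path to $r$ in $J$. By Lemma \ref{l:basic}(ii), $y'yQ$ is an induced path. So $Q\cup(Q'-a')$ is connected and avoids $N[y']$. If $a\in N[y'']$, then both $y''$ and $a'$ have a neighbor in this set. Lemma \ref{l:basic}(i) at $y'$ then gives $a'\in N[y'']$, a contradiction. Thus $y\to y''$.

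We can therefore choose $y\in\Phi$ such that
\begin{equation}\label{e:sink}
A(y)\subseteq N[b]\quad\text{for all }b\in\Phi.
\end{equation}

\noindent\emph{Step 4: lifting a hitting set.}
Let $X'$ be a hitting set of $G/xy$, and let $m$ be the contracted vertex.

Suppose first that $m\notin X'$. A hole $Z$ of $G-X'$ must contain $x$ or $y$, so it has an exit $g$, which is adjacent to neither. The two neighbors of $g$ on $Z$ are non-adjacent. In $G/xy$ they are joined through the image of $Z-N[g]$, which avoids $N[g]$. This gives a hole of $G/xy-X'$, a contradiction. So $X'$ is a hitting set of $G$.

Suppose now that $m\in X'$. Then $X=(X'\setminus\{m\})\cup\{x,y\}$ is a hitting set of $G$. We show that so is $X\setminus\{x\}$ or $X\setminus\{y\}$. If not, there are holes $Z_x$ and $Z_y$ that meet $X$ exactly in $x$ and in $y$, respectively. Let $h$ and $g$ be the entrance and the exit of $Z_x$ at $x$, and let $b\in\Phi$ be the forward neighbor of $x$ on $Z_x$.

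By (B), the path $Z_x-N[g]$ contains the rear of $Z_x$ at $x$. It also contains $b$. Deleting $x$ splits it into two subpaths, one containing $b$ and the other containing $h$.

Let $R$ be the rear of $Z_y$ at $y$, with $y$ removed. It avoids $X$, and it avoids $N[g]$ by (B). It starts in $N[b]$ by \eqref{e:sink} and ends in $N[h]$ by (A). So the two subpaths and $R$ form a connected set outside $X\cup N[g]$. Both neighbors of $g$ on $Z_x$ have a neighbor in this set. This gives a hole of $G-X$, a contradiction.
\end{proof}

\subsection{Branching}
Call $G$ \emph{reduced} if it is non-empty, every vertex lies on a hole, and there is no corridor. In this subsection $G$ is reduced, $T$ is a hitting set, $\rho\ge20$, and $G$ has no hole of length at most $3\rho$. For an arc $e$, let $U(e)$ be the set of all vertices of $e$-paths that avoid $T$.

\begin{lemma}\label{l:branch}
Let $e=(r,p_1)$ be a live arc. There are live arcs $f_1$ and $f_2$, with all their ends in $S_7(e)$, such that for every vertex $u$:
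\begin{enumerate}[(a)]
\item if $d_{f_i}(u)<\rho$, then $d_e(u)\le d_{f_i}(u)+7$;
\item $d_{f_1}(u)$ and $d_{f_2}(u)$ are not both less than $\rho$.
\end{enumerate}
Moreover, we can ensure that $U(f_i)\subsetneq U(e)$ for $i=1,2$, provided that
\begin{itemize}
\item[$(*)$] $T$ avoids $\{r,p_1\}\cup S_7(e)$, and every vertex of $T$ with a neighbor in $S_7(e)$ dominates $S_7(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $rp_1p_2\cdots$ be a shortest hole through the edge $rp_1$. Set $z=p_6$ and $P=rp_1\cdots p_6$. We have $d_e(z)=5$, since a shorter $e$-path would give a shorter hole through $rp_1$. So $p_2$ is at distance $4$ from $z$ in $G-N[r]$. Let $M$ be the component of $G-N[\{r,z\}]$ containing $p_2$. Every vertex of $M\cap N[P]$ has a neighbor among $p_1,\dots,p_5$, so it lies in $S_5(e)$.

Let $f_1=(p_6,p_7)$. We find a live arc $f_2=(v,b)$ such that:
\begin{itemize}
\item $v\in M$, and $v$ is equal or adjacent to some $v^-\in M\cap N[P]$;
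\item every $f_2$-path of length less than $\rho$ lies in $M$;
\item under $(*)$, $U(f_2)\subseteq M$.
\end{itemize}
Recall that the first vertex outside $M$ on a path from $v$ lies in $N(r)\cup N(z)$.

\smallskip\noindent\emph{First case: $M\subseteq N[P]$.}
The tuple $(r,z,M,\rho)$ satisfies (C1) and (C2), so it violates (C3). Any arc violating (C3) has the first two properties.

Assume $(*)$, and let $J=G[N[M]\cup\{r,z\}]$. All of $J$ lies in $N[r]\cup S_6(e)$. So a vertex $u\in T\cap V(J)$ lies in $N(r)\cap N(M)$ and dominates $S_7(e)$. It is also adjacent to every other vertex of $N(r)\cap N(M)$, as there is no hole of length $4$. Thus $u$ is adjacent to all other vertices of $J$. Since $J-T$ is chordal, so is $J$. Hence $(r,z,M,|G|)$ also satisfies (C1) and (C2). We take for $f_2$ an arc that violates (C3) for this tuple. Then every $f_2$-path lies in $M$.

\smallskip\noindent\emph{Second case: $M\not\subseteq N[P]$.}
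Choose an edge $v^-v$ of $M$ with $v^-\in N[P]$ and $v\notin N[P]$. Let $a$ and $b$ be the neighbors of $v$ on a hole. Say that an arc $f$ with tail $v$ \emph{returns} if some $f$-path of length less than $\rho$ ends in $N[P]$. By Lemma \ref{l:basic}(i), at most one of $(v,a)$ and $(v,b)$ returns. An arc that does not return has the first two properties.

Assume $(*)$. Both $a$ and $b$ lie in $S_7(e)\cup N(r)$. If one of them were in $T$, it would be adjacent to the other, as in the first case. So the chordal graph $G-T$ contains $P$, $v$, $a$ and $b$. By Lemma \ref{l:basic}(i) in $G-T$, we may assume that for $f_2=(v,b)$ no $f_2$-path of $G-T$ ends in $N[P]$. Then $U(f_2)\subseteq M$. It remains to show that $f_2$ does not return.

Suppose it does. Let $Q$ be a shortest $f_2$-path to $N[P]$, and let $q$ be its last vertex. Then $q\ne b$ and $Q-q\subseteq M\setminus N[P]$. Every vertex $u$ of $Q-q$ is adjacent to $v^-$. Otherwise the two neighbors of $u$ on the induced path $vQ$ would both have a neighbor in the connected set
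\[(V(vQ)\setminus N[u])\cup\{v^-\}\cup V(P),\]
which avoids $N[u]$, contrary to Lemma \ref{l:basic}(i). So $Q-q\subseteq S_6(e)$. The vertex $q$ has a neighbor in $S_6(e)$ and is not adjacent to $v\in S_6(e)$. By $(*)$, $Q$ avoids $T$, a contradiction.

\smallskip\noindent\emph{Verification.}
We have $v\in S_6(e)$ and $b\in M$, so $b\in S_7(e)$. This gives (a) for $f_2$. If $Q$ is a shortest $f_1$-path to $u$ and has length less than $\rho$, then $rp_1\cdots p_6Q$ is an induced path by Lemma \ref{l:basic}(ii). This gives (a) for $f_1$.

Suppose that $u$ violates (b), with witnessing paths $Q_1$ and $Q_2$. Then $u\in M$, so $u\ne p_7$. The vertex $v$ is joined to a neighbor of $p_5$ by a path on at most six vertices of $M\cup\{p_1\}$. With $Q_1-p_7$ and $Q_2$, this path forms a connected set of size at most $2\rho+6$ outside $N[z]$. Both $p_5$ and $p_7$ have a neighbor in it, contrary to Lemma \ref{l:basic}(i).

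Finally assume $(*)$. The tail of $f_i$ lies in $U(e)\setminus U(f_i)$. We have $U(f_2)\subseteq U(e)$ because $U(f_2)\subseteq M$. We have $U(f_1)\subseteq U(e)$ by the argument for (a), applied in the chordal graph $G-T$, where the length is unrestricted.
\end{proof}

\subsection{The main proof}

\begin{proposition}\label{p:short}
Every reduced graph $G$ has a hole of length $\Oh(\log(\tau(G)+1))$.
\end{proposition}

\begin{proof}
Let $T$ be a minimum hitting set and let $\lambda=0.99$, so that $\lambda^{-9}<1.1$. Let $\rho\ge20$ be the least integer with $|T|\lambda^{\rho-9}\le0.01$. Then $\rho=\Oh(\log(|T|+1))$. Suppose that $G$ has no hole of length at most $3\rho$. For an arc $e=(r,p_1)$, define
\[\mu(e)=\sum_{u\in T,\ d_e(u)<\rho}\lambda^{d_e(u)}
\qquad\text{and}\qquad T(e)=T\cap N(r)\cap N(p_1).\]

Let $f$ be an arc such that $d_e(u)\le d_f(u)+9$ whenever $d_f(u)<\rho$. Each term of $\mu(f)$ with $d_f(u)<\rho-9$ is at most $1.1$ times the term of $u$ in $\mu(e)$. The other terms sum to at most $0.01$. Hence
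\begin{equation}\label{e:mu}
\mu(f)\le1.1\,\mu(e)+0.01.
\end{equation}
Now let $e$ be live and take $f_1,f_2$ from Lemma \ref{l:branch}. By (b), no vertex contributes to both $\mu(f_1)$ and $\mu(f_2)$, so the same bound holds for their sum. Thus one of them, which we call a \emph{child} $e'$ of $e$, satisfies
\begin{equation}\label{e:child}
\mu(e')\le0.55\,\mu(e)+0.01.
\end{equation}

Call a live arc \emph{far} if its ends are outside $T$ and its $\mu$-value is at most $1/2$. Suppose that $e=(r,p_1)$ is live and $\mu(e)\le0.8$. As $\lambda^8>0.9$, the set $T$ avoids $\{p_1\}\cup S_8(e)$. So a vertex of $T$ with a neighbor in $S_7(e)$ is adjacent to $r$, and then to $p_1$ by Lemma \ref{l:basic}(i). Together with \eqref{e:child}, this shows the following.
\begin{itemize}
\item[$(\ddagger)$] If $e$ is live and $\mu(e)\le0.8$, then every vertex of $T$ with a neighbor in $S_7(e)$ lies in $T(e)$. Moreover, every child $e'$ of $e$ is far and satisfies $T(e')\subseteq T(e)$.
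\end{itemize}

By \eqref{e:child}, the minimum of $\mu$ over all live arcs is less than $0.03$. So far arcs exist. Choose a far arc $e=(r,p_1)$ with $|T(e)|$ minimum and, subject to this, with $|U(e)|$ minimum.

We claim that every vertex of $T(e)$ dominates $S_7(e)$. Suppose that $v\in S_7(e)$ has a non-neighbor in $T(e)$, and consider the two arcs with tail $v$ on a hole through $v$. By Lemma \ref{l:basic}(i), one of them, say $f$, has $d_f(r)>\rho$. Then all $f$-paths of length less than $\rho$ avoid $N[r]$. So \eqref{e:mu} applies and gives $\mu(f)\le0.56$. By $(\ddagger)$ for $f$ and for $e$, a child $f'$ of $f$ is far and
\[T(f')\subseteq T(f)\subseteq T\cap N(v)\subsetneq T(e).\]
This contradicts the choice of $e$ and proves the claim.

Hence $e$ satisfies $(*)$. By Lemma \ref{l:branch}, it has a child $e'$ with $U(e')\subsetneq U(e)$. By $(\ddagger)$, $e'$ is far and $T(e')\subseteq T(e)$. This again contradicts the choice of $e$.
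\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holes}]
As long as the current graph is non-empty, apply the first of the following operations that is possible.
\begin{enumerate}
\item Delete a vertex that lies on no hole.
\item Find a corridor, and contract the edge given by Lemma \ref{l:contract}.
\item Delete the vertices of a shortest hole.
\end{enumerate}
A shortest hole through a given induced three-vertex path can be found by one breadth-first search. There are polynomially many tuples $(r,z,M,\rho)$, so each operation takes polynomial time. There are at most $|G|$ operations.

Let $m$ be the number of operations of the third kind. Undoing the contractions turns the $m$ deleted holes into disjoint vertex sets of $G$, each of which contains a hole. Each deleted hole was a shortest hole of a reduced induced minor of $G$. By Proposition \ref{p:short}, it has at most $c\log(\tau(G)+1)$ vertices, for an absolute constant $c$.

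Start with the empty set and undo the operations in reverse order. Add the vertices of each deleted hole, and use Lemma \ref{l:contract} at each contraction. This produces a hitting set $X$ of $G$ with
\[\tau(G)\le|X|\le c\,m\log(\tau(G)+1).\]
It follows that $\tau(G)=\Oh(m^2)$, and hence $|X|=\Oh(m\log(m+1))$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:concl}

The order of the optimal bounding function is now determined for every graph with a cycle that is known to have the property. We have given an algorithm only for holes.

The characterization asked for in \cite{KR} remains incomplete. By Theorem \ref{t:finite} and the classification of forests in \cite{KR}, every undecided graph has at most $46$ vertices. We expect that this number can be lowered considerably. For example, Lemma \ref{l:grid} with $s=3$ already excludes the triangle with five pendant edges at one vertex.

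Among graphs on at most four vertices, only $K_4$ is left. Our arguments do not seem to reach it. The graphs with no induced subdivision of $K_4$ are not closed under contraction, and they include the line graphs of all subcubic graphs. Do $K_4$-subdivisions have the induced \ep{} property? More generally, does the property always hold with bounding function $\Oh(k\log k)$ when it holds at all?

\end{document}
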